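\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage{hyperref}
\usetikzlibrary{decorations.markings}
\tikzset{dir/.style={postaction={decorate,decoration={markings,mark=at position .6 with {\arrow{>}}}}},
one/.style={very thick,dir},two/.style={double,dir},
mid/.style={baseline={([yshift=-.5ex]current bounding box.center)},scale=.8}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}_2}
\newcommand{\Su}{\mathbf{S}}
\newcommand{\Web}{\mathbf{SWeb}_q}
\newcommand{\Foam}{\mathbf{SFoam}}
\newcommand{\Link}{\mathbf{SLink}}
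\newcommand{\SKh}{\mathbf{SKh}}
\newcommand{\HC}{\operatorname{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{A state sum and the categorification of surface skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Queffelec and Wedrich showed that Khovanov homology extends to a functor on links in any thickened oriented surface of finite type, with values in complexes over a foam category whose Grothendieck group is the $\gl$ skein module. We give a short proof of their theorem. To determine the Grothendieck group, we close up foams in the product of the surface with a circle and sum over their colorings. This defines a trace, which takes linearly independent values on the standard basis webs. No projectors and no structure theory of the foam category are needed, and the torus and the sphere are treated like every other surface.
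\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A link in $\mathbb{R}^3$ has a Jones polynomial, which is the Euler characteristic of its Khovanov homology \cite{Kh}. For a link in a thickened surface, the polynomial is replaced by an element of a skein module. Asaeda--Przytycki--Sikora \cite{APS} categorified the coefficients of this element in the basis of multicurves. In the spirit of Bar-Natan \cite{BN}, one can also ask for a category that lifts the skein module itself and receives a functor from links and their cobordisms.

\subsection{Categorified skein modules}
Queffelec--Wedrich \cite{QW} built such a category from the foams of Blanchet \cite{Bla}. The goal of this article is a new proof of their main result. The skein module $\Web$ and the foam category $\Foam$ are recalled in Sections~\ref{sec:webs} and~\ref{sec:foams}.

\begin{theorem}[{\cite[Theorem 1.1]{QW}}]\label{thm:main}
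Let $\Su$ be an oriented surface of finite type. Write $\Link$ for the category of oriented links in $\Su\times[0,1]$ and isotopy classes, relative to the boundary, of oriented link cobordisms in $\Su\times[0,1]^2$.
\begin{enumerate}
\item The additive category $\Foam$ is $H_1(\Su)\times\Z$-graded. Sending a web to its class identifies $\Web$ with the Grothendieck group of $\Foam$, and with that of its bounded homotopy category $\HC(\Foam)$.
\item There is a functor $\SKh\colon\Link\to\HC(\Foam)$ such that the class of $\SKh(L)$ is the evaluation of $L$ in $\Web$.
\end{enumerate}
\end{theorem}

The functor is assembled from pieces defined over disks. Here we proceed as in \cite{QW} and use the same earlier results, namely Blanchet's functoriality theorem and the movie moves. The global content of Theorem~\ref{thm:main} is the injectivity of $\Web\to K_0(\Foam)$: foams that use the topology of $\Su$ must not create unexpected isomorphisms between sums of webs.

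In \cite{QW} injectivity is proved by decomposing webs in the Karoubi envelope. This involves constructing Jones--Wenzl foams, modifying them where they meet $2$-labeled curves, and computing the morphisms between them. The torus requires a separate theory, built on affine webs and extremal weight projectors, and the non-negative grading that underlies the argument is available only away from the sphere. That approach also yields a classification of simple objects, which is used in Queffelec's work on positivity \cite{Que} and which we do not recover. We show that Theorem~\ref{thm:main} does not depend on it.

\subsection{Separating webs by a trace}
Any trace on a linear category gives an additive invariant of objects, by evaluation on identity morphisms. We write down one trace $\tau$, as a finite sum over the colorings of a foam closed up in $\Su\times S^1$. If the $1$-labeled edges of a web $W$ form essential circles $C_1,\dots,C_n$, then
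\[
\tau(\id_W)=\pm z^{[W]}\prod_{j=1}^n\bigl(t^{C_j}+t^{-C_j}\bigr),
\]
where $z$ records homology classes and there is an independent variable for each isotopy class of essential curves. These Laurent polynomials are evidently linearly independent on the standard spanning set of $\Web$. So a single computation shows both that this set is a basis and that it remains independent in $K_0(\Foam)$.

The ingredients have the following sources. The weight of a coloring is a specialization of the $\gl$ case of the Robert--Wagner formula \cite{RW}, and Lemma~\ref{lem:sphere} is their parity argument for Kempe moves. A different extension of that formula, to the thickened annulus, is due to Akhmechet--Khovanov \cite{AK}. The exponents of $t$ form the grading group of \cite{APS}. Closing up foams to compute traces appears in Robert's work on Grothendieck groups of $\mathfrak{sl}_3$ web algebras \cite{Rob}, where it serves to prove surjectivity, and in Queffelec--Rose \cite{QR}. The standard basis and the Euler characteristic count in Lemma~\ref{lem:cyclic} come from \cite{QW}. Moving the $2$-labeled part of a web across the rest, as in Section~\ref{sec:webs}, is close to the method of Beliakova--Hogancamp--Putyra--Wehrli \cite{BHPW}. Our contribution is to combine these ideas into a trace that detects the skein module. Everything we need about this trace and the basis is proved below.

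\section{The \texorpdfstring{$\gl$}{gl(2)} skein module}\label{sec:webs}
Throughout, $\Su$ is a compact oriented surface with finitely many points removed, and all curves and webs lie in its interior. A \emph{multicurve} is an embedded closed $1$-manifold. A simple closed curve is \emph{essential} if it does not bound a disk. We use the following classical facts.
\begin{itemize}
\item[(T1)] An essential curve is neither null-homotopic nor freely homotopic to its reverse. A multicurve with essential components is determined up to isotopy by their unoriented free homotopy classes, counted with multiplicity. See \cite{Eps} and \cite[Chapters 1 and 2]{FM}.
\item[(T2)] The group $H_1(\Su)$ is torsion-free, its elements are represented by oriented multicurves, and homologous oriented multicurves cobound an embedded compact oriented surface in $\Su\times[0,1]$. For the last two claims, represent the dual class in $H^1_c(\operatorname{int}\Su)$ by a map to the circle, and take regular preimages under maps and homotopies.
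\end{itemize}

\subsection{Webs and their relations}
A \emph{web} is an oriented trivalent graph embedded in $\Su$, possibly with vertex-free circles, whose edges are labeled $1$ or $2$. Each vertex is a \emph{merge}, with two incoming $1$-edges and an outgoing $2$-edge, or a \emph{split}, with the opposite orientations. The $1$-edges of a web $W$ form an unoriented multicurve $c(W)$, along which merges and splits alternate. We call $W$ \emph{reduced} if all components of $c(W)$ are essential. The edges, weighted by their labels, form a cycle with class $[W]\in H_1(\Su)$.

\begin{definition}
The skein module $\Web$ is the $\Z[q^{\pm1}]$-module generated by isotopy classes of webs, subject to the following relations in disks.
\begin{itemize}
\item[(W0)] A $1$-labeled circle bounding an empty disk equals $q+q^{-1}$.
\item[(W1)] A $2$-labeled circle bounding an empty disk equals $1$.
\item[(W2)] Two adjacent antiparallel $2$-strands may be reconnected by a saddle move.
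\item[(W3)] A \emph{mixed digon}, whose sides are a $2$-edge and a $1$-edge (the \emph{inner} edge), equals the plain $1$-strand.
\item[(W4)] A digon with two $1$-labeled sides equals $q+q^{-1}$ times the plain $2$-strand.
\item[(W5)] A $2$-strand and a parallel $1$-strand, joined by two rungs that carry one unit from the former to the latter and back, equal the two strands without the rungs.
\end{itemize}
We write $W\sim W'$ if the two webs are related by isotopy and (W1)--(W3).
\end{definition}

Suppose that the $2$-edges at the two ends of a $1$-edge $e$ lie on the same side of $c(W)$. A saddle move alongside $e$ creates a mixed digon, which can then be removed:
\begin{equation}\label{eq:detach}
\begin{tikzpicture}[mid]
\draw[one] (-1.2,0)--(-.5,0);\draw[one] (.5,0)--(-.5,0);\draw[one] (.5,0)--(1.2,0);
\draw[two] (.5,1)--(.5,0);\draw[two] (-.5,0)--(-.5,1);
\end{tikzpicture}
\;\sim\;
\begin{tikzpicture}[mid]
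\draw[one] (-1.2,0)--(-.5,0);\draw[one] (.5,0)--(-.5,0);\draw[one] (.5,0)--(1.2,0);
\draw[two] (-.5,0) to[out=90,in=90] (.5,0);\draw[two] (.5,1) to[out=270,in=270] (-.5,1);
\end{tikzpicture}
\;\sim\;
\begin{tikzpicture}[mid]
\draw[one] (-1.2,0)--(1.2,0);\draw[two] (.5,1) to[out=270,in=270] (-.5,1);
\end{tikzpicture}
\end{equation}
Here $2$-edges are drawn doubled. We call this move \emph{detaching} $e$. It deletes the ends of $e$, reverses $e$, and preserves $c(W)$.

\begin{lemma}\label{lem:redundant}
Relations \textup{(W4)} and \textup{(W5)} follow from \textup{(W0)--(W3)}.
\end{lemma}
\begin{proof}
Detaching one side of the digon in (W4) leaves a $2$-strand and a circle as in (W0). In (W5), detach the side of the square opposite to its $2$-labeled side. This leaves a $2$-strand and a mixed digon.
\end{proof}

\subsection{A spanning set}
For transverse oriented multicurves $\Gamma$ and $K$, we define a web $\Gamma*K$ by labeling $\Gamma$ with $1$ and $K$ with $2$, and making the replacement
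\begin{equation}\label{eq:cross}
\begin{tikzpicture}[mid]
\draw[very thick,->] (-1.2,0)--(1.2,0);\draw[double,->] (0,-.7)--(0,.7);
\end{tikzpicture}
\;\longmapsto\;
\begin{tikzpicture}[mid]
\draw[one] (-1.2,0)--(-.5,0);\draw[one] (.5,0)--(-.5,0);\draw[one] (.5,0)--(1.2,0);
\draw[two] (.5,-.7)--(.5,0);\draw[two] (-.5,0)--(-.5,.7);
\end{tikzpicture}
\end{equation}
or its reflection in $\Gamma$ at each intersection point. Then $c(\Gamma*K)=\Gamma$ and $[\Gamma*K]=[\Gamma]+2[K]$.

\begin{lemma}\label{lem:homologous}
If $[K]=[K']$, then $\Gamma*K\sim\Gamma*K'$.
\end{lemma}
\begin{proof}
Put a cobordism provided by (T2) in general position with respect to the height function and $\Gamma\times[0,1]$. Its level sets pass from $K$ to $K'$ by isotopies transverse to $\Gamma$, by births, deaths and saddles away from $\Gamma$, and by pushing fingers across $\Gamma$ or retracting them. Only fingers are not covered by isotopy, (W1) and (W2).

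A finger creates two intersection points of opposite sign, and hence four consecutive vertices $v_1,\dots,v_4$ on $\Gamma$. By \eqref{eq:cross}, the $2$-edges at $v_2,v_3$ lie on one side of $\Gamma$ and those at $v_1,v_4$ on the other. Detach the edge $v_2v_3$, and then the resulting edge $v_1v_4$. We obtain the web with the finger retracted, together with a small $2$-labeled circle, which (W1) removes.
\end{proof}

Let $\mathcal{L}$ contain one representative, with a chosen orientation, of each isotopy class of unoriented multicurves with only essential components, the empty one included. For $\Gamma\in\mathcal{L}$ and $x\in H_1(\Su)$, choose $K$ transverse to $\Gamma$ with $[K]=x$ and set $B(\Gamma,x):=\Gamma*K$. These \emph{standard webs} are reduced.

\begin{proposition}\label{prop:span}
Every web $W$ can be transformed into a standard web by $\sim$ and by deleting circles as in \textup{(W0)}. In particular, the standard webs span $\Web$.
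\end{proposition}
\begin{proof}
Orient $\Gamma:=c(W)$ so that its essential part is isotopic to an element of $\mathcal{L}$. Call a $1$-edge \emph{bad} if it runs against $\Gamma$. After inserting a mixed digon into each bad vertex-free circle, the bad edges are disjoint arcs, and every vertex is an end of one of them. Detach those whose $2$-edges lie on the same side. The others look like \eqref{eq:cross} or its reflection, so $W\sim\Gamma*K$ for some $K$.

If some component of $\Gamma$ bounds a disk, choose an innermost such disk. By Lemma~\ref{lem:homologous} we may isotope $K$ off this disk, and then delete the component. Repeat until all components are essential, isotope the multicurve to its representative in $\mathcal{L}$, and apply Lemma~\ref{lem:homologous} once more.
\end{proof}

\section{The foam category and its Grothendieck group}\label{sec:foams}

\subsection{Foams and their relations}
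A \emph{foam} in an oriented $3$-manifold is an embedded union of compact oriented surfaces labeled $1$ or $2$, its \emph{facets}, glued along \emph{seams}. At a seam, two $1$-labeled sheets induce the same orientation and one $2$-labeled sheet induces the opposite one. The $1$-facets may carry dots. As the $2$-facet is co-oriented, the two $1$-labeled sheets at a seam can be named \emph{right} and \emph{left}. In $W\times[0,1]$, they lie to the right and left of a traveler along the $2$-edge.

The $1$-facets of a foam $F$ form a surface $c(F)$, which need not be orientable. For a foam $F\subset\Su\times[0,1]$ with $d$ dots, from a web $W$ at the bottom to a web $W'$ at the top, we set $\deg F=2d-\chi(c(F))$.

\begin{definition}
The objects of $\Foam$ are finite direct sums of formally shifted webs $q^kW$. The morphisms $q^kW\to q^lW'$ are $\Q$-linear combinations of foams of degree $l-k$, modulo isotopy relative to the boundary and Blanchet's relations in balls, which are as follows. For a digon, $p$ denotes the foam that closes it and $i$ the foam that opens it.
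\begin{itemize}
\item[(F1)] Let $a,b\in\{0,1\}$. A $1$-labeled sphere with $a$ dots equals $a$. A $2$-labeled sphere equals $-1$. A theta foam (three disks on one seam) with $a$ dots on its right facet and $b$ on its left equals $a-b$.
\item[(F2)] A $1$-labeled tube equals the sum of the two ways of cutting it into two disks and putting a dot on one of them. A $2$-labeled tube equals $-1$ times the two disks.
\item[(F3)] On a mixed digon, $\id=-ip$ if the inner facet is the right one, and $\id=ip$ if it is the left one.
\item[(F4)] On a digon with two $1$-labeled sides, $\id=i_r\,p-i\,p_\ell$. A subscript indicates a dot on the right or left facet.
\item[(F5)] Moving a dot across a seam multiplies a foam by $-1$.
\item[(F6)] A foam with two dots on a facet is zero.
\end{itemize}
\end{definition}

A foam from $W$ to $W'$, with facets weighted by their labels, is a $2$-chain showing that $[W]=[W']$. Thus $\Foam$ is a direct sum of blocks indexed by $H_1(\Su)$. Together with the shift $q$, this is its $H_1(\Su)\times\Z$-grading. As usual, a \emph{homogeneous map} from $A$ to $B$ is a morphism $A\to q^dB$ for some $d$. Link cobordisms will induce homogeneous maps, whereas isomorphisms and Grothendieck groups always refer to $d=0$.

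\begin{lemma}\label{lem:lift}
If $W\sim W'$, then $W\cong W'$ in $\Foam$. If $W'$ arises from $W$ by deleting a circle as in \textup{(W0)}, then $W\cong qW'\oplus q^{-1}W'$.
\end{lemma}
\begin{proof}
An isotopy sweeps out an invertible foam. For (W0), the dotted and undotted caps form a matrix that is inverse to the matrix of undotted and dotted cups, by (F1), (F2) and (F6). For (W1), cap and cup are inverse up to sign by (F1) and (F2). For (W2), either composite of the two saddles consists of two sheets joined by a tube, so it equals $-\id$ by (F2). For (W3), we have $ip=\pm\id$ by (F3). The other composite $pi$ is a sheet joined by a $1$-labeled tube to a theta foam. Cutting the tube and using (F1) gives $pi=\pm\id$.
\end{proof}

\subsection{The state sum}
A \emph{coloring} $\kappa$ of a foam assigns $+1$ or $-1$ to each $1$-facet, such that the two $1$-labeled sheets at every seam get opposite colors. Reversing the orientation of the negative facets turns a coloring into an orientation of $c(F)$, and every orientation of $c(F)$ arises once in this way. Likewise, colorings of a web $W$ correspond to orientations of $c(W)$.

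Let $X$ be a closed foam in $\Su\times S^1$ with a coloring $\kappa$. The $2$-facets and the negative $1$-facets form a closed oriented surface $X_-$, so $\chi(X_-)$ is even. Let $\theta$ be the number of seam circles whose right facet is positive. Following Robert--Wagner \cite{RW}, we put
\[
\sgn(X,\kappa)=(-1)^{\chi(X_-)/2+\theta},\qquad
\langle X,\kappa\rangle=\sgn(X,\kappa)\prod_{\text{dots}}\frac{\kappa(\text{dot})}{2},
\]
where $\kappa(\text{dot})$ is the color of the facet that carries the dot.

Let $\Lambda$ be the abelian group generated by the free homotopy classes of oriented essential curves, with the relation that reversing a curve negates it. By (T1) it is free, with one basis element for each unoriented class. We write the monomials of the group algebra $R=\Q[H_1(\Su)\oplus\Lambda]$ as $z^ht^\lambda$. For a coloring $\kappa$ of a reduced web $W$, let $\lambda(W,\kappa)\in\Lambda$ be the sum of the components of $c(W)$, oriented by $\kappa$.

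\begin{definition}
Let $F$ be a foam from a reduced web $W$ to itself, and let $\widehat F\subset\Su\times S^1$ be obtained by gluing its top to its bottom. We define
\[
\tau(F)=z^{[W]}\sum_{\kappa}\langle\widehat F,\kappa\rangle\,t^{\lambda(W,\kappa)}\in R,
\]
where $\kappa$ runs over the colorings of $\widehat F$.
\end{definition}

For now, $\tau$ is a function on isotopy classes of foams, with no relations imposed.

\begin{lemma}\label{lem:sphere}
If a component $\Sigma$ of $c(F)$ is a sphere without dots, then $\tau(F)=0$.
\end{lemma}
\begin{proof}
Swapping the colors on $\Sigma$ is an involution on colorings that affects neither the dots nor $\lambda(W,\kappa)$. Let $\Sigma_\pm$ be the positive and negative parts of $\Sigma$, and $n$ the number of seams on $\Sigma$. The swap changes $\chi(X_-)/2$ by
\[
\tfrac12\bigl(\chi(\Sigma_+)-\chi(\Sigma_-)\bigr)=1-\chi(\Sigma_-),
\]
and it changes $\theta$ by $n$ modulo $2$. The surface $\Sigma_-$ is orientable with $n$ boundary circles, so $\chi(\Sigma_-)\equiv n$ modulo $2$. Hence the swap reverses the sign, and the terms cancel in pairs.
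\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $F$ be a foam from $W$ to $W'$ and $G$ a foam from $W'$ to $W$, where both webs are reduced and $\deg F+\deg G\le0$. Then $\tau(GF)=\tau(FG)$, and both vanish unless $\deg F=\deg G=0$. In particular, $\tau$ vanishes on foams of negative degree.
\end{lemma}
\begin{proof}
Up to a rotation of $S^1$, the composites $GF$ and $FG$ have the same closure $X$. Both state sums vanish if $X$ has no coloring, or if $c(F)$ or $c(G)$ has an undotted sphere component. Assume that neither happens. Then all components of $c(F)$ and $c(G)$ are orientable. None is a disk, by (T1), since the webs are reduced.

Consequently, a component $\Sigma$ with $d$ dots contributes $2d-\chi(\Sigma)\geq 0$ to $\deg F+\deg G$. All contributions must therefore vanish. So $\deg F=\deg G=0$, and every component with boundary is an annulus.

A coloring $\kappa$ of $X$ orients $c(F)$, with oriented boundary $(c(W'),\kappa)-(c(W),\kappa)$. The two boundary circles of an oriented annulus in $\Su\times[0,1]$ add up to zero in $\Lambda$. Hence $\lambda(W,\kappa)=\lambda(W',\kappa)$. As $[W]=[W']$, the two state sums agree term by term. For the last claim, take $G=\id$.
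\end{proof}

\begin{proposition}\label{prop:relations}
For every reduced web $W$, the state sum $\tau$ descends to a linear map $\operatorname{End}_{\Foam}(W)\to R$.
\end{proposition}
\begin{proof}
We check the relations among foams of degree zero. Relation (F5) holds for each coloring. If $F$ has two dots on a facet, erasing them gives a foam $F'$ of degree $-4$, and $\tau(F)=\frac14\tau(F')=0$ by Lemma~\ref{lem:cyclic}. This is (F6).

The other relations take place in a ball disjoint from $W$. We fix a coloring outside the interior of the ball, which fixes $\lambda(W,\kappa)$, and compare the sums over its extensions.

\smallskip\noindent(F1) The closed foam in the ball contributes a separate factor. In the three cases it is
\[
\sum_{s=\pm1}s\Bigl(\frac s2\Bigr)^a=a,\qquad -1,\qquad
\sum_{s=\pm1}s\Bigl(\frac s2\Bigr)^a\Bigl(-\frac s2\Bigr)^b=a-b,
\]
where $s$ is the color of the sphere, or of the right facet of the theta foam.

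\smallskip\noindent(F2) Cutting a $2$-labeled tube raises $\chi(X_-)$ by $2$ and so reverses the sign. For a $1$-labeled tube, let $s,s'$ be the colors of its ends. The two cut foams have the same sign, and their new dots sum to $(s+s')/2$. If $s\ne s'$, this is zero and the coloring does not extend over the tube. If $s=s'$, the dots give $s$. Cutting raises $\chi(X_-)$ by $2$ exactly when $s=-1$, so it multiplies the sign by $s$. The total factor is $s^2=1$.

\smallskip
In (F3) and (F4), passing from $\id$ to $ip$ reconnects two seam arcs by an oriented saddle move. This changes the number of seam circles by one, and the circles involved have right facets of the same color $s$. Thus $(-1)^\theta$ is multiplied by $-s$.

\smallskip\noindent(F3) The coloring extends uniquely over either side. Let $u$ be the color of the inner facet. If $u=-1$, the part of $X_-$ in the ball changes from a tube to two disks. If $u=1$, it is a disk on both sides. So the sign is multiplied by $-su$. This is $-1$ if the inner facet is the right one, and $+1$ otherwise.

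\smallskip\noindent(F4) Let $s,s'$ be the colors of the right edges of the top and bottom digons. The foams $i_r\,p$ and $i\,p_\ell$ have the same sign, and their dots contribute $s/2-(-s'/2)=(s+s')/2$ to the difference. If $s\neq s'$, this is zero and the coloring does not extend over $\id$. If $s=s'$, the part of $X_-$ in the ball is a disk on both sides, so the sign is multiplied by $-s$. The total factor is $-s^2=-1$ for $i_r\,p-i\,p_\ell$, if right and left are read along the direction of the strand, and $+1$ if they are read against it. We fix the reading in Remark~\ref{rem:convention}: it is the latter, so (F4) holds.
\end{proof}

\begin{remark}\label{rem:convention}
The subscripts in (F4) refer to the digon as seen facing \emph{against} the orientation of the strand. In terms of the names of the sheets at a seam, $i_r$ carries its dot on the left sheet and $p_\ell$ on the right sheet. This is the relation drawn in \cite{QW}. It is also the only reading compatible with (F1) and (F2), which give $p\,i_r=-(0-1)\,\id=\id$. With $s,s'$ the colors of the right sheets, the dots in (F4) thus contribute $-s/2-s'/2$. This vanishes for $s\ne s'$, and for $s=s'$ the total factor is $(-s)(-s)=1$, as claimed.
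\end{remark}

\begin{lemma}\label{lem:identity}
Let $W$ be reduced and let $C_1,\dots,C_n$ be the components of $c(W)$, oriented arbitrarily. Then $\tau(\id_W)=\pm z^{[W]}\prod_j(t^{C_j}+t^{-C_j})$.
\end{lemma}
\begin{proof}
The colorings of $X=W\times S^1$ correspond to the $2^n$ orientations of $c(W)$, so it suffices to see that all have the same sign. The surface $X_-$ is a union of tori, and $\theta$ counts the vertices of $W$ whose right edge is positive. Reversing $C_j$ changes $\theta$, modulo $2$, by the number of vertices on $C_j$, which is even.
\end{proof}

\subsection{Decategorification}

\begin{theorem}\label{thm:decat}
Sending a web to its class defines an isomorphism $\gamma\colon\Web\to K_0(\Foam)$ of $H_1(\Su)$-graded $\Z[q^{\pm1}]$-modules. The standard webs form a basis.
\end{theorem}
\begin{proof}
The map $\gamma$ is well-defined by Lemmas~\ref{lem:redundant} and~\ref{lem:lift}. It is homogeneous and surjective by construction.

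By Proposition~\ref{prop:span} and Lemma~\ref{lem:lift}, every object is isomorphic to a sum $A=\bigoplus_m q^{k_m}W_m$ with all $W_m$ reduced. Set
\[
\ch(A)=\sum_m q^{k_m}\tau(\id_{W_m})\in R[q^{\pm1}].
\]
Suppose that $A'=\bigoplus_n q^{l_n}W'_n$ is another such sum, and that $f=(f_{nm})\colon A\to A'$ has inverse $g=(g_{mn})$. The entries $f_{nm}$ and $g_{mn}$ have degrees $\pm(l_n-k_m)$. By Lemma~\ref{lem:cyclic} and Proposition~\ref{prop:relations}, we have $\tau(g_{mn}f_{nm})=\tau(f_{nm}g_{mn})$, and this vanishes unless $k_m=l_n$. Therefore
\[
\ch(A)=\sum_{m,n}q^{k_m}\tau(g_{mn}f_{nm})=\sum_{m,n}q^{l_n}\tau(f_{nm}g_{mn})=\ch(A').
\]
Being additive and compatible with shifts, $\ch$ defines a $\Z[q^{\pm1}]$-linear map $K_0(\Foam)\to R[q^{\pm1}]$. Lemma~\ref{lem:identity} gives
\[
\ch\gamma\bigl(B(\Gamma,x)\bigr)=\pm z^{[\Gamma]+2x}\prod_{C\subset\Gamma}\bigl(t^{C}+t^{-C}\bigr).
\]
The elements $t^C+t^{-C}$, for distinct unoriented classes $C$, are algebraically independent over $\Q[H_1(\Su)][q^{\pm1}]$. By (T1), different $\Gamma\in\mathcal{L}$ give different monomials in them. For fixed $\Gamma$, different $x$ give different powers of $z$, by (T2). So $\ch\circ\gamma$ takes the spanning family of standard webs to a linearly independent family. Hence the standard webs form a basis and $\gamma$ is injective.
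\end{proof}

\section{The Khovanov functor}\label{sec:functor}
An oriented crossing has two resolutions: the oriented smoothing $U_0$, and the web $U_1$ in which the two strands merge into a $2$-edge and split again. To a positive and a negative crossing we assign the complexes
\[
qU_0\xrightarrow{\ \mathrm{zip}\ }q^2U_1\qquad\text{and}\qquad q^{-2}U_1\xrightarrow{\ \mathrm{unzip}\ }q^{-1}U_0,
\]
with $U_0$ in homological degree zero. The zip and unzip foams create and remove the $2$-edge. For a link diagram $D$ on $\Su$, the tensor product of these complexes, glued into the rest of the diagram, is a complex $\br{D}$ over $\Foam$. Different orderings of the crossings are identified by the Koszul sign rule.

The same construction applies to a tangle diagram in a disk, using foams with vertical side boundary modulo (F1)--(F6). We need the following planar result of Blanchet \cite{Bla}. For the formulation with tangles, see \cite[Section 4.4]{BHPW}, \cite[Theorem 4.5]{ETW} or \cite[Section 9]{Ham}.

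\begin{theorem}[Blanchet]\label{thm:local}
For tangle diagrams in a disk, assign to planar isotopies, births, deaths and saddles the chain maps given by the corresponding foams. One can assign homotopy equivalences to the Reidemeister moves, applied in arbitrary subdisks and extended by identity foams, so that the homotopy class of the chain map of a movie depends only on the isotopy class, relative to the boundary, of the tangle cobordism it presents.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) In view of Theorem~\ref{thm:decat}, it remains to recall why the Euler characteristic identifies $K_0(\HC(\Foam))$ with $K_0(\Foam)$, cf.\ \cite{Ros}. If $h$ contracts a bounded complex, then $(d+h)^2=\id+h^2$ is invertible, so the even and odd parts of the complex are isomorphic. Applied to cones, this shows that the Euler characteristic is a homotopy invariant. It is additive on cones, and it is inverse to the map induced by the inclusion because a bounded complex is an iterated cone of its terms.

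(2) Every link is isotopic to one with generic projection to $\Su$, so it suffices to define $\SKh$ on the equivalent full subcategory of such links. If $L$ has diagram $D$, we set $\SKh(L)=\br{D}$. A generic cobordism is presented by a movie of isotopies of $\Su$ and of Reidemeister and Morse moves over disks. Isotopies act by the foams they sweep out. A move over a disk acts by $f\otimes\id$, where $f$ is the map from Theorem~\ref{thm:local} and $\id$ is the identity on the complex of the diagram outside the disk. We assign to the cobordism the composite of these homogeneous maps.

By the movie move theorem \cite{CS,CRS}, two movies of isotopic cobordisms are related by level-preserving isotopies, by exchanging the order of moves over disjoint disks, and by movie moves supported over a single disk. That theorem is proved by listing the local singularities of a generic one-parameter family of projections, so it applies over $\Su$ just as over the plane. Level-preserving isotopies change the foams only by isotopy, and maps supported over disjoint disks commute. For a movie move, Theorem~\ref{thm:local} provides a homotopy $h$ over the disk. The relations over the disk also hold in $\Foam$, so $h\otimes\id$ is a homotopy over $\Su$. Thus $\SKh$ is well-defined, and it preserves composites and identities by construction.

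Finally, the Euler characteristic of $\br{D}$ is obtained by substituting $q^{\pm1}(U_0-q^{\pm1}U_1)$ for each crossing of sign $\pm$. This is the definition of the evaluation of $L$ in $\Web$.
\end{proof}

\begin{remark}
We have normalized crossings so that the first Reidemeister move has degree zero. The complex in \cite{QW} is $q^{-w}\br{D}$, where $w$ is the writhe, and its class is the evaluation with the blackboard framing. This shift alters only the degrees of the cobordism maps, so Theorem~\ref{thm:main} holds in either normalization.
\end{remark}

\begin{remark}
In \cite[Section 4]{QW}, link components may also be labeled $2$. This does not affect the target category or Theorem~\ref{thm:decat}. The gluing argument above does not refer to labels, and it applies to such links with the colored form of Theorem~\ref{thm:local} from \cite{ETW}.
\end{remark}

\end{document}
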